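\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{que}[prop]{Question}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Spec}{\mathbf{Spec}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\git}{/\!/}

\numberwithin{equation}{section}

\title{Direct summands that are not reductive quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We construct a three-dimensional direct summand of a complex polynomial ring that is not the ring of invariants of any reductive group acting on a smooth variety, even after completion. This answers a question of Mallory, in the smallest possible dimension. It also shows that reductive quotient singularities are not closed under finite quotients.
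\end{abstract}

\medskip

\emph{All varieties are defined over $\bC$, and reductive groups may be disconnected.}

\section{Introduction}

An affine variety $X$ is a \emph{direct summand} of an affine variety $Z$ if there is a morphism $Z\to X$ for which $\bC[X]\to\bC[Z]$ is a split injection of $\bC[X]$-modules. Direct summands of smooth varieties are Cohen--Macaulay by Hochster and Roberts \cite{HR74}, have rational singularities by Boutot \cite{Bou87}, and are of klt type by Zhuang \cite{Zhu24}. The motivating examples for all three theorems are the quotients $V\git G$ of representations of reductive groups. As in \cite{BGLM24}, a point of a variety is called a \emph{reductive quotient singularity} if its complete local ring is that of some $V\git G$ at the image of the origin. By Luna's slice theorem, all points on reductive quotients of smooth affine varieties are of this kind.

Does the splitting condition produce any further singularities? Mallory \cite[Question 2.16]{Mal22} asked whether, in characteristic zero, some direct summand of a regular ring cannot be written as a ring of invariants of a reductive group. The difficulty is that the question concerns the abstract ring: one has to exclude all groups and all representations, and there is no a priori bound on their size. We show that such direct summands exist. Write $\zeta_n=e^{2\pi\sqrt{-1}/n}$.

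\begin{thm}\label{thm:main}
Let $Y=(xy=a^3+b^3)\subseteq\bA^4$, and let $F$ be the group of order $72$ generated by the automorphisms that send $(x,y,a,b)$ to
\[
(\zeta_6x,\zeta_6^{-1}y,a,b),\qquad (x,y,\zeta_3a,\zeta_3^{-1}b),\qquad (\zeta_8^3y,\zeta_8^3x,\zeta_4a,\zeta_4b).
\]
Let $X=Y/F$ and let $o\in X$ be the image of the origin. Then:
\begin{enumerate}
\item $X$ is a Gorenstein canonical threefold and a direct summand of $\bA^8$.
\item $o\in X$ is not a reductive quotient singularity. Neither is $(o,0)\in X\times\bA^k$ for any $k$.
\end{enumerate}
\end{thm}

Thus even for smooth $Z$, the theorem of \cite{Zhu24} covers singularities that are not reductive quotients. In dimension two there is no difference: both classes consist of the finite quotient singularities (for $V\git G$ this is a theorem of Gurjar \cite{Gur91}).

\begin{cor}\label{cor:dimension}
All $n$-dimensional direct summands of smooth affine varieties have reductive quotient singularities if and only if $n\le 2$.
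\end{cor}

A finite quotient of a finite quotient singularity is again a finite quotient singularity. The analog for reductive groups fails.

\begin{cor}\label{cor:involution}
There exist a reductive group $G\subseteq\GL_8$ and an involution of $\bA^8\git G$ whose quotient does not have reductive quotient singularities.
\end{cor}

The variety $X$ is a quotient of the cone $Q$ over the Grassmannian $\mathrm{Gr}(2,4)$ by a reductive group $\Gamma$, and $Q=\bA^8\git\SL_2$. However, $\Gamma$ contains an element that exchanges the two families of planes on $\mathrm{Gr}(2,4)$, and this element does not lift to $\bA^8$. We show that no other presentation of $Q$ repairs this. First, a presentation $X=V\git G$ yields a $\Gamma$-equivariant presentation $Q=V\git H$. This step borrows the lifting of group actions to Cox rings from \cite{BGLM24}, and the removal of contracted divisors from \cite{Zhu24}. Next, differential operators force $H$ to be connected. Their use as an obstruction to being a direct summand goes back to \cite{Smi95,Hsi15,Mal21}. Finally, since $H$ is connected, an abelian subgroup of $\Gamma$ without fixed points on $\mathrm{Gr}(2,4)$ lifts to an abelian subgroup of $G$. This contradicts an elementary case of the going down principle of Reichstein--Youssin and Koll\'ar--Szab\'o \cite{RY00}. No classification of representations is needed.

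\section{Proof}

\subsection{Preliminaries}

We use the following two results on a reductive group $G$.

\begin{thm}[\cite{Lun73}]\label{thm:slice}
Let $Z$ be a smooth affine $G$-variety, let $Gz$ be a closed orbit, and let $N=T_zZ/T_z(Gz)$. Then $G_z$ is reductive, and $Z\git G$ at the image of $z$ is \'etale locally isomorphic to $N\git G_z$ at the image of $0$. If $G_z$ is trivial, then $Z\to Z\git G$ is a principal $G$-bundle near the image of $z$. The conjugacy class of $G_z$ defines a finite stratification of $Z\git G$, and the stratum through the image of $z$ corresponds to $N^{G_z}$.
\end{thm}

\begin{thm}[\cite{LR79}]\label{thm:LR}
Let $V$ be a representation of $G$, and let $K$ be the stabilizer of a point on the closed orbit over a general point of $V\git G$. Then $V^K\git N_G(K)\to V\git G$ is an isomorphism.
\end{thm}

We also need Springer's twisted Coxeter elements \cite[\S7]{Spr74}.

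\begin{lem}\label{lem:coxeter}
Let $\bT$ be a maximal torus of $G^0$. Every coset of $[G^0,G^0]$ in $G$ contains an element $s$ that normalizes $\bT$ and fixes no nonzero vector in the span of the roots.
\end{lem}

\begin{proof}
Some element of the coset normalizes $\bT$ and a Borel subgroup containing it, and so acts by a permutation $\delta$ of the simple roots. Choose one simple root from each $\delta$-orbit, and let $w$ be the product of the corresponding reflections. Take $s$ to act as $w\delta$. If $w\delta\lambda=\lambda$, then $\delta\lambda-\lambda=w^{-1}\lambda-\lambda$. The coefficients of the left side add up to zero on each $\delta$-orbit, while the right side involves only the chosen roots. Hence both sides vanish. Since the chosen roots are linearly independent, $w\lambda=\lambda$ implies that $\lambda$ is orthogonal to them. As $\delta\lambda=\lambda$, it is orthogonal to all simple roots, so $\lambda=0$.
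\end{proof}

\subsection{The example}\label{ss:example}

Let
\[
Q=(x_1y_1+x_2y_2+x_3y_3=0)\subseteq\bA^6.
\]
Call an open subset \emph{big} if its complement has codimension at least two. The big open subset of $Q$ where $(x_1,x_2,x_3)\ne0$ is a vector bundle over $\bA^3\setminus\{0\}$. Hence $\bC[Q]$ is a UFD and $Q\setminus\{0\}$ is simply connected. Put $u_i=x_iy_i$. Since $u_1+u_2+u_3=0$, we can write $u_i=\zeta_3^ia+\zeta_3^{-i}b$, and then $u_1u_2u_3=a^3+b^3$.

The torus $(\bC^*)^3$ acts on $Q$ by $(x_i,y_i)\mapsto(t_ix_i,t_i^{-1}y_i)$. Let
\[
T=\{t_1t_2t_3=1\}\subseteq S=\{(t_1t_2t_3)^6=1\}\subseteq(\bC^*)^3.
\]
Let $\Gamma\subseteq\GL_6$ be generated by $S$, the cyclic permutation of the indices, and
\[
\sigma\colon(x_i,y_i)\mapsto(\zeta_8y_i,\zeta_8x_i).
\]
Then $\sigma$ acts on $T$ by inversion, $\sigma^4=-1\in S$, $\Gamma^0=T$, and $|\Gamma/T|=72$. The six coordinates have distinct $T$-weights, which $\Gamma$ permutes transitively. In particular $\bC^6$ is an irreducible representation of $\Gamma$.

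The ring $\bC[Q]^T$ is generated by $a$, $b$, $x=x_1x_2x_3$ and $y=y_1y_2y_3$. Thus $Q\git T=Y$, the group $\Gamma/T$ acts as $F$, and $X=Q\git\Gamma$. The open sets $(x\ne0)$, $(y\ne0)$ and $(u_iu_j\ne0)$ for $i\ne j$ cover $Y\setminus\{0\}$. Over each of them there are two invertible coordinates on $Q$ whose weights form a basis of the character group of $T$. So $Q\to Y$ is a principal $T$-bundle over $Y\setminus\{0\}$. The fiber over $0$ has codimension at least two. Every nontrivial element of $F$ has its fixed locus in the union of the curves $(x=y=0)$ and $(a=b=0)$. Therefore $Q\to X$ restricts to a principal $\Gamma$-bundle
\[
Q^\circ\to X^\circ
\]
between big open subsets.

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
The Pl\"ucker coordinates identify $\bC[Q]$ with the ring of $\SL_2$-invariants of $2\times4$ matrices. Both inclusions $\bC[X]\subseteq\bC[Q]\subseteq\bC[\bA^8]$ are split by Reynolds operators, so $X$ is a direct summand of $\bA^8$. By \cite{Bou87} it has rational singularities. The generator $\frac{dx}{x}\wedge da\wedge db=-\frac{dy}{y}\wedge da\wedge db$ of $\omega_Y$ is $F$-invariant, so $K_X\sim0$. Thus $X$ is Gorenstein and canonical \cite[Corollary 5.24]{KM98}.
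\end{proof}

Our first step towards part (2) removes the completions from the problem.

\begin{lem}\label{lem:algebraize}
Let $V$ be a representation of a reductive group $G$. If $\widehat\cO_{V\git G,0}\cong\widehat\cO_{X,o}$, then $(V\git G,0)\cong(X,o)$ as pointed varieties.
\end{lem}

\begin{proof}
Grade $\bC[Y]$ and $R=\bC[X]$ by giving $x,y,a,b$ the degrees $3,3,2,2$, and let $E$ be the Euler derivation. As $Y\to X$ is \'etale in codimension one, the derivations of $R$ are the $F$-invariant derivations of $\bC[Y]$. The partial derivatives $h_i$ of $xy-a^3-b^3$ form a regular sequence, so the derivations of $\bC[Y]$ are generated by $E$ and the $h_i\partial_j-h_j\partial_i$. The latter have positive degree, except for $x\partial_x-y\partial_y$, which changes sign under $\sigma$. So $R$ has no derivations of negative degree, and those of degree zero are multiples of $E$.

The Euler derivation of $\bC[V]^G$ therefore acts on $\widehat R$ as $E'=cE+\sum_{k>0}D_k$, with $\deg D_k=k$. It is invertible on the cotangent space, so $c\ne0$. Since $[E,D_k]=kD_k$, conjugation by $\exp(D_k/ck)$ removes the term of degree $k$ and leaves the lower terms unchanged. The composite of these automorphisms converges, so we may assume that $E'=cE$. Then both $R$ and $\bC[V]^G$ are the span of the eigenvectors of $E$ in $\widehat R$.
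\end{proof}

\subsection{Lifting to the quadric}

We say that a morphism \emph{contracts} a prime divisor if the closure of its image has codimension at least two in the target. A dominant morphism contracts only finitely many divisors, by generic flatness.

\begin{lem}\label{lem:lift}
Assume that $o\in X$ is a reductive quotient singularity. Then there exist a reductive group $G\subseteq\GL(V)$, a surjective homomorphism $\gamma\colon G\to\Gamma$ with kernel $H$, and a $\gamma$-equivariant morphism $\varphi\colon V\to Q$ such that:
\begin{enumerate}
\item $\varphi$ identifies $\bC[Q]$ with $\bC[V]^H$, and the $x_i,y_i$ with homogeneous polynomials of the same degree $e$.
\item General $G$-orbits in $V$ are closed and free, and $\varphi$ is a principal $H$-bundle over a dense open subset of $Q$.
\item $\varphi$ contracts no divisor.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $G\subseteq\GL(V)$ with $\widehat\cO_{V\git G,0}\cong\widehat\cO_{X,o}$ and $\dim V$ minimal. By Lemma \ref{lem:algebraize} we have a quotient map $\pi\colon V\to X$ with $\pi(0)=o$. By minimality the group $K$ in Theorem \ref{thm:LR} is trivial. Hence $\pi$ is generically a principal $G$-bundle.

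We claim that $\pi$ contracts no divisor. Otherwise, let $D$ be the union of the contracted divisors. It is stable under $G$ and under scaling, so $V_1=V\setminus D$ is a smooth affine $G$-variety that misses $0$. It contains $\pi^{-1}(U)$ for a big open subset $U\subseteq X$. Thus
\[
\bC[X]\subseteq\bC[V_1]^G\subseteq H^0(\cO_U)=\bC[X].
\]
Let $Gv$ be the closed orbit of $V_1$ over $o$. Its closure in $V$ contains $0$, so it has positive dimension. Now Theorem \ref{thm:slice} contradicts the minimality of $\dim V$.

It follows that $V^\circ=\pi^{-1}(X^\circ)$ is big. So $V^\circ$ is simply connected, has trivial Picard group, and has only constant units. Since $\Gamma^0$ is a torus, the principal $\Gamma$-bundle $P=V^\circ\times_{X^\circ}Q^\circ$ over $V^\circ$ has a section, and any two sections differ by an element of $\Gamma$. In other words, $\pi$ lifts to a morphism $\varphi\colon V\to Q$, unique up to $\Gamma$. Uniqueness gives a homomorphism of algebraic groups $\gamma\colon G\to\Gamma$ with $\varphi(gv)=\gamma(g)\varphi(v)$.

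Trivialize $P$ by $V^\circ\times\Gamma\to P$, $(v,\eta)\mapsto(v,\eta^{-1}\varphi(v))$. The action of $G$ on $P$ becomes $g(v,\eta)=(gv,\gamma(g)\eta)$. By flat base change,
\[
\bC[Q]=H^0(\cO_P)^G=(\bC[V]\otimes\bC[\Gamma])^G.
\]
In particular there is a $\Gamma$-equivariant morphism from $Q$ to the affine homogeneous space $\gamma(G)\backslash\Gamma$. As $\Gamma$ fixes the vertex of $Q$, we get $\gamma(G)=\Gamma$. The displayed ring is then $\bC[V]^H$.

The ideal $\fm\subseteq\bC[V]^H$ of elements of positive degree is the ideal of the $\Gamma$-fixed point $\varphi(0)$, which must be the vertex. Choose a graded $\Gamma$-stable complement to $\fm^2$ in $\fm$. It is an irreducible representation, so it lies in a single degree $e$. Hence $\bC[V]^H$ is equivariantly isomorphic to $\bigoplus_k\fm^k/\fm^{k+1}$, with the $k$-th summand in degree $ke$. The latter ring is $\bC[Q]$ with its usual grading. After composing $\varphi$ with the resulting $\Gamma$-equivariant automorphism of $Q$, we have (1).

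Property (2) holds because $\pi$ and $Q\to X$ are generically principal bundles. Finally, a divisor contracted by $\varphi$ is $G^0$-stable, so its image in $Q$ is $T$-stable. It would then be contracted by $\pi$. This proves (3).
\end{proof}

\subsection{An obstruction to splitting}

To control the group $H/H^0$, we need to know that certain branched covers of $Q$ are not direct summands of affine spaces. The argument is in the spirit of \cite{Hsi15,Mal21}: a splitting produces a differential operator of negative degree, and we count the zeros of its symbol.

\begin{lem}\label{lem:obstruction}
Let $\ell_1,\dots,\ell_r\in\bC[a,b]$ be pairwise non-proportional nonzero linear forms. Let $M_1,\dots,M_r$ be monomials of degrees $n_i\ge1$ in disjoint sets of variables $z_{ij}$, and let
\[
B=\bC[a,b,z_{ij}]/(M_1-\ell_1,\dots,M_r-\ell_r).
\]
Then $B$ is a normal domain. If it is a direct summand of a polynomial ring, then
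\[
\sum_{i=1}^r\Big(1-\frac1{n_i}\Big)<2.
\]
\end{lem}

\begin{proof}
The ring $B$ is free over $\bC[a,b]$, with basis the monomials in the $z_{ij}$ that are not divisible by any $M_i$. It is a complete intersection. It is smooth outside the codimension two locus $(a=b=0)$, since there at most one $\ell_i$ vanishes. Hence $B$ is normal. It admits a positive grading, so it is a domain.

Now grade $B$ by the abelian group generated by the degrees of the variables, subject only to $\deg a=\deg b=\deg M_i$. Call this common degree $d$. The basis monomials have distinct degrees modulo $\bZ d$. So the homogeneous fractions of degree $0$ are the rational functions on $\bP^1=\mathbf{Proj}\,\bC[a,b]$, and those of degree $d$ are the rational sections of $\cO(1)$.

Suppose that $B$ is a direct summand of a polynomial ring. Some differential operator of that ring sends $a$ to $1$. Compose it with the splitting and take the homogeneous part of degree $-d$. We get a differential operator $P$ on $B$, homogeneous of degree $-d$, with $P(a)=1$. It extends to all localizations of $B$. In degree $d$ it gives a nonzero differential operator $L$ from the rational sections of $\cO(1)$ to $\bC(\bP^1)$. Let $k$ be the order of $L$. Its symbol $\xi$ is a nonzero rational section of $T_{\bP^1}^{\otimes k}(-1)$, so
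\begin{equation}\label{eq:degree}
\sum_{p\in\bP^1}\mathrm{ord}_p\,\xi=2k-1.
\end{equation}

Fix a point $p=(\ell=0)$ and write $\ell=z_1^{l_1}\cdots z_q^{l_q}$ with all $l_j>0$. Here we use the monomial $M_i$ if $\ell=\ell_i$, and $z_1=\ell$, $q=l_1=1$ at the other points. Put $n=\sum l_j$. We claim that
\begin{equation}\label{eq:order}
\mathrm{ord}_p\,\xi\ge k\Big(1-\frac1n\Big).
\end{equation}
Choose a linear form $v$ independent of $\ell$, and let $t=\ell/v$. Since $P$ is a homogeneous differential operator, for $\alpha\in\bZ^q$ and $\beta\in\bZ$ we have
\[
P(z^\alpha v^\beta)=z^\alpha v^{\beta-1}c(\alpha,\beta),
\]
where $c$ is a polynomial in $(\alpha,\beta)$ with coefficients in $\bC(t)$. Expand it as a Laurent series $c=\sum_\nu c_\nu(\alpha,\beta)t^\nu$.

For each $j$ there is a prime divisor of $\Spec(B)$ along which $z_j$ vanishes to order one, while $v$ and the other $z_{j'}$ do not vanish. The operator $P$ preserves its local ring. Therefore $c_\nu(\alpha,\beta)=0$ whenever $0\le\alpha_j<-\nu l_j$. So for $\nu<0$, the polynomial $c_\nu$ is divisible by
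\[
\prod_{j=1}^q\ \prod_{0\le i<-\nu l_j}(\alpha_j-i).
\]
Put $b_\nu(\theta)=c_\nu(l_1\theta,\dots,l_q\theta,1-\theta)$. Then for $\nu<0$, either $b_\nu=0$ or $\deg b_\nu\ge-\nu n$. On the other hand,
\[
L(vt^\theta)=t^\theta\sum_\nu b_\nu(\theta)t^\nu\qquad(\theta\in\bZ),
\]
so $\deg b_\nu\le k$ for all $\nu$. It follows that $b_\nu=0$ for $\nu<-k/n$. In the frame $v$ we have $L=\sum_\nu t^\nu b_\nu(t\partial_t)$, so the coefficient of $\partial_t^k$ vanishes to order at least $k-k/n$. This is \eqref{eq:order}.

By \eqref{eq:degree} and \eqref{eq:order}, $k\sum_i(1-1/n_i)\le2k-1$. Thus $k\ge1$, and the lemma follows.
\end{proof}

\subsection{Connectedness}

\begin{lem}\label{lem:connected}
In the situation of Lemma \ref{lem:lift}, the group $H$ is connected.
\end{lem}

\begin{proof}
By Lemma \ref{lem:lift}(2), $\psi\colon V\git H^0\to Q$ is a finite Galois cover of normal varieties with group $H/H^0$. Since $Q\setminus\{0\}$ is smooth and simply connected, it suffices by purity of the branch locus to show that $\psi$ has no branch divisor.

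Let $D_j=(f_j=0)$ be the prime branch divisors, and let $m_j\ge2$ be their ramification indices. The collection of pairs $(D_j,m_j)$ is preserved by $\Gamma$ and by scaling. In particular each $f_j$ is homogeneous. By Lemma \ref{lem:lift}(3), every component of $\varphi^{-1}(D_j)$ dominates $D_j$, hence dominates a divisor of $V\git H^0$ lying over $D_j$. So $f_j$ vanishes along it to an order divisible by $m_j$. Thus
\[
f_j=g_j^{m_j}\quad\text{for some }g_j\in\bC[V],
\]
and the $g_j$ are pairwise coprime.

We first bound the degrees of the $f_j$ on $Q$. The residue form $\Omega$ that generates $\omega_Q$ has weight $4$ under scaling. As $\varphi^{-1}(0)$ contains no divisor, $\varphi^*\Omega$ is a nonzero polynomial $5$-form on $V$ of weight $4e$. At the generic point of $D_j$ we can write $\Omega=df_j\wedge\eta$ with $\eta$ regular. So $\varphi^*\Omega$ is divisible by $\prod_jg_j^{m_j-1}$, and the quotient has positive weight. This gives $\sum_j(1-1/m_j)\deg f_j<4$. Hence $f=\prod_jf_j$ has degree at most $7$.

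Consequently the weights $w\in\bZ^3$ of $(\bC^*)^3$ that occur in $f$ satisfy $\sum|w_i|\le7$. Since $f$ is an eigenvector of $S$, any two of them differ by a multiple of $(6,6,6)$, so they are equal. Thus $f$ is an eigenvector of $(\bC^*)^3$, and so is each $f_j$. A homogeneous eigenvector is a monomial times a form in $a,b$. Being prime, $f_j$ is therefore, up to a scalar, either one of the six coordinates or a linear form in $a,b$ that is not proportional to any $u_i$.

The group $\Gamma$ permutes the six coordinate divisors transitively, so they have a common ramification index $m\ge1$. Let $J$ index the remaining branch divisors. Apply the construction of Lemma \ref{lem:obstruction} to the equations
\[
z_{i1}^mz_{i2}^m=u_i\quad(i=1,2,3),\qquad z_j^{m_j}=f_j\quad(j\in J).
\]
We get a normal domain $B$, which is finite over $\bC[Q]$ via $x_i=z_{i1}^m$ and $y_i=z_{i2}^m$. The roots $g_j$ define a homomorphism $B\to\bC[V]$ of $\bC[Q]$-algebras, and it is injective because $B$ is a domain finite over $\bC[Q]$. The group $H$ multiplies each $g_j$ by roots of unity. So $B\subseteq\bC[V]^{H_1}$ for a subgroup $H_1\subseteq H$ of finite index. This extension is finite, hence split by the normalized trace. Thus $B$ is a direct summand of $\bC[V]$, and Lemma \ref{lem:obstruction} gives
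\[
3\Big(1-\frac1{2m}\Big)+\sum_{j\in J}\Big(1-\frac1{m_j}\Big)<2.
\]
This forces $m=1$ and $J=\emptyset$.
\end{proof}

\subsection{Completion of the proof}

Let $T[2]\cong(\bZ/2)^2$ be the $2$-torsion subgroup of $T$. It commutes with $\sigma$. The last ingredient says that the abelian group they generate lifts to an abelian subgroup of $G$.

\begin{lem}\label{lem:abelian}
In the situation of Lemma \ref{lem:lift}, there is a commutative subgroup $A\subseteq G$, consisting of semisimple elements, such that $\gamma(A)=\langle\sigma,T[2]\rangle$.
\end{lem}

\begin{proof}
Let $\bT$ be a maximal torus of $G^0$. Then $\gamma(\bT)=T$, and we regard characters of $T$ as characters of $\bT$. Since $[G^0,G^0]\subseteq H$, Lemma \ref{lem:coxeter} gives an element $s\in\gamma^{-1}(\sigma)$ that normalizes $\bT$ and fixes no nonzero vector in the span of the roots. Some power of $s$ lies in $\bT$, so $s$ is semisimple. Let $A$ be generated by $s$ and its centralizer $\bT^s$ in $\bT$. Clearly $\gamma(\bT^s)\subseteq T[2]$, and we have to prove equality. So let $w$ be a character of $T$ that is trivial on $\gamma(\bT^s)$. We must show that $w$ is divisible by $2$.

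Since $w$ is trivial on $\bT^s$, we have $w=\chi-s\chi$ for a character $\chi$ of $\bT$. As $w$ extends to $G^0$, it pairs to zero with the coroots. So the projection of $\chi$ to the span of the roots is fixed by $s$, and hence vanishes. In other words, $\chi$ extends to a character of $G^0$. Moreover $s^2\chi=\chi$, because $sw=-w$.

By Lemma \ref{lem:lift}(2), $G^0$ has a closed free orbit, so $\bC[V]$ surjects equivariantly onto $\bC[G^0]$. Hence there is a nonzero homogeneous $G^0$-eigenvector $f\in\bC[V]$ of weight $\chi$. We may choose it to be an eigenvector of $s^2$ as well. The rational function $h=f/(s\cdot f)$ has weight $w$ under $G^0$. By Lemma \ref{lem:connected} we have $H\subseteq G^0$, so $h$ is $H$-invariant. Thus $h\in\bC(Q)$, again by Lemma \ref{lem:lift}(2).

Write $h=h_1/h_2$ with $h_1,h_2$ coprime in the UFD $\bC[Q]$. Both are $T$-eigenvectors. The product $h\,(\sigma\cdot h)=f/(s^2\cdot f)$ is constant, so $h_1(\sigma\cdot h_1)$ and $h_2(\sigma\cdot h_2)$ are proportional. By coprimality, $h_2$ is proportional to $\sigma\cdot h_1$. Since $\sigma$ inverts $T$, the weights of $h_1$ and $h_2$ are opposite. Therefore $w$ is twice the weight of $h_1$.
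\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Suppose that $o\in X$ is a reductive quotient singularity. Take $V$ and $A$ as in Lemmas \ref{lem:lift} and \ref{lem:abelian}, and choose coordinates on $V$ in which $A$ is diagonal. The six nonzero polynomials $p_i^\pm=x_i\pm y_i\in\bC[V]$ are eigenvectors of $A$. Their characters are pairwise distinct: $T[2]$ distinguishes the indices, and $\sigma$ distinguishes the signs. Every monomial in an eigenvector has the character of that eigenvector. So the lexicographic leading monomials of the $p_i^\pm$ are pairwise distinct, and the same holds for their squares. The six squares are thus linearly independent. But
\[
\sum_{i=1}^3\big((p_i^+)^2-(p_i^-)^2\big)=4\sum_{i=1}^3x_iy_i=0,
\]
a contradiction.

Now suppose that $(o,0)\in X\times\bA^k$ is a reductive quotient singularity. By Artin approximation \cite{Art68}, an analytic neighborhood of this point is isomorphic to an open subset of some $V\git G$. By Theorem \ref{thm:slice}, each germ of $V\git G$ is the product of its stratum and a reductive quotient singularity. All vector fields on $X$ vanish at $o$, by the proof of Lemma \ref{lem:algebraize}, while the Euler field vanishes nowhere else. So $\{o\}\times\bA^k$ is the locus where the local vector fields span a space of dimension exactly $k$. A stratum that meets this locus is therefore locally contained in it, and some stratum contains an open subset of it. At a point of this open subset we obtain an isomorphism of germs
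\[
(X,o)\times(\bC^k,0)\cong(X',o')\times(\bC^k,0),
\]
where $o'\in X'$ is a reductive quotient singularity. Products of analytic germs have the cancellation property \cite{HM90}. Hence $(X,o)\cong(X',o')$, which we have just excluded.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dimension}]
For $n\ge3$, apply Theorem \ref{thm:main} to $X\times\bA^{n-3}$. A direct summand of a smooth affine variety is of klt type by \cite[Theorem 1.1]{Zhu24}. So for $n\le2$ it has finite quotient singularities \cite[Proposition 4.18]{KM98}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:involution}]
Let $\Gamma'\subseteq\Gamma$ be the subgroup of index two generated by $S$, the cyclic permutation and the scalar $\sigma^2$. It lies in $\bC^*\cdot\mathrm{SO}_6$, which is the image of $\GL_4$ acting on Pl\"ucker coordinates. Let $\widetilde\Gamma'\subseteq\GL_4$ be its preimage, and let $G\subseteq\GL_8$ be the image of $\SL_2\times\widetilde\Gamma'$ acting on $2\times4$ matrices. Then $\bA^8\git G=Q\git\Gamma'$, and $X$ is its quotient by the involution induced by $\sigma$.
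\end{proof}

\subsection{Some remarks and further questions}

By the slice theorem of \cite{AHR20}, the good moduli space of a smooth algebraic stack of finite type with affine diagonal has reductive quotient singularities. So $X$ is not such a moduli space, although its quasi-\'etale cover $Y$ is.

Our example is obtained from an affine space by two successive reductive quotients. This suggests a weaker form of the original question, which our method does not decide.

\begin{que}
Is every direct summand of a smooth variety obtained, \'etale locally, from an affine space by a finite sequence of reductive quotients?
\end{que}

The singular locus of $X$ has dimension one. The symmetries that create it are the ones used in Lemma \ref{lem:connected}, so the following also remains open here.

\begin{que}
Is every isolated singularity of a direct summand of a smooth variety a reductive quotient singularity?
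\end{que}

Finally, we make no progress on the conjecture of Schwede and Smith, recalled in \cite{Zhu24}, that singularities of strongly $F$-regular type are of klt type.

\end{document}
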